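\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\large ON POLYNOMIALS OF LEAST NORM WITH\\ PRESCRIBED ZEROS ON THE UNIT CIRCLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For all $n$ and $k$, we find the least uniform norm that can be guaranteed for a
monic polynomial of degree $n$ with $k$ prescribed zeros on the unit circle.
The worst case occurs precisely when these zeros coincide. It follows that the
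asymptotically best constant in the Totik--Varj\'u estimate $\exp(ck^2/n)$ is
$1/2$, both for the circle and for every analytic Jordan curve.
\end{abstract}

\section{Introduction and Main Results}

Let $\T$ be the unit circle, $\D$ the open unit disk, and $\|\cdot\|$ the uniform
norm on $\T$. Let $Z_k$, $k\ge1$, consist of the monic polynomials of degree $k$
whose zeros all lie on $\T$. Multiple zeros are allowed. For $P\in Z_k$ and
$n\ge k$ put
\begin{equation}\label{1.1}
M_n(P):=\min\{\|Pq\|:\ q \text{ monic},\ \deg q=n-k\},\qquad
M_{n,k}:=\max_{P\in Z_k}M_n(P).
\end{equation}
Thus, however $k$ zeros are prescribed on $\T$, some monic polynomial of degree
$n$ has these zeros and norm at most $M_{n,k}$, and no smaller number has this
property. Reversing the coefficients, one may instead normalize the polynomials
to be $1$ at the origin. In that form the problem for one zero arose in Tur\'an's
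power sum method (see \cite{hal,tur}).

Earlier work on (\ref{1.1}) is of two kinds. The first concerns a single, possibly
multiple, zero. Hal\'asz \cite{hal} proved that $M_{n,1}\le e^{2/n}$. Lachance,
Saff and Varga \cite{lsv} described the extremal polynomials for $P=(z-1)^k$
(see also \cite{br}), found their $n$-th root asymptotics, and showed that
\begin{equation}\label{1.2}
M_{n,1}=\Big(\cos\frac{\pi}{2(n+1)}\Big)^{-(n+1)} .
\end{equation}
The second concerns arbitrary zeros. Totik and Varj\'u \cite{tv} proved that
$\log M_{n,k}$ has the order $k^2/n$, with the upper bound $4k^2/n$ for $k<n/2$,
and obtained better bounds for well separated zeros. Prescribed zeros on curves
were studied by Andrievskii and Blatt \cite{ab}, Totik \cite{tot}, and Totik and
Varga \cite{tva}. To our knowledge, for $2\le k<n$ the value of $M_{n,k}$ and the
worst position of the zeros have remained unknown, as has the best constant in
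front of $k^2/n$.

We settle these questions. Write $\capa$ for logarithmic capacity, and consider
the star formed by $n-k+1$ consecutive radii of the regular $(n+1)$-gon,
$$
E_{n,k}:=\bigcup_{j=0}^{n-k}\,[0,e^{2\pi ij/(n+1)}].
$$

\begin{theorem}\label{th1}
Let $1\le k\le n$. For every $P\in Z_k$,
\begin{equation}\label{1.3}
M_n(P)\le M_n\big((z-1)^k\big)=\tfrac12\,(\capa E_{n,k})^{-(n+1)/2},
\end{equation}
and equality holds if and only if all zeros of $P$ coincide.
\end{theorem}

The identity in (\ref{1.3}) is a reformulation of the solution in \cite{lsv}. The
new statements are the inequality and its equality case. To make them numerical,
let
$$
I(t):=\int_0^t\artanh s\,ds=\frac{(1+t)\log(1+t)+(1-t)\log(1-t)}2,\qquad 0\le t\le1 .
$$

\begin{theorem}\label{th2}
For $1\le k\le n$,
\begin{equation}\label{1.4}
\exp\Big(\frac{k^2}{2n+1}\Big)\le M_{n,k}\le 2^{\,k(k+1)/(n+1)} .
\end{equation}
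Moreover, uniformly in $n\ge k$,
\begin{equation}\label{1.5}
\log M_{n,k}=(1+o(1))\,nI(k/n)\quad\text{as } k\to\infty .
\end{equation}
\end{theorem}

The upper bound in (\ref{1.4}) is attained for $k=n$. Since $I(t)\sim t^2/2$ as
$t\to0$, (\ref{1.5}) gives $\log M_{n,k}\sim k^2/(2n)$ when $k\to\infty$ and
$k=o(n)$. For comparison, multiplying $k$ rotated copies of the extremal polynomial
in (\ref{1.2}) gives only the constant $\pi^2/8$.

The constant $1/2$ persists in the setting of \cite{ab}. For a Jordan curve $L$,
define $M_{n,k}(L)$ as in (\ref{1.1}), with the zeros of $P$ on $L$ and the
uniform norm on $L$.

\begin{theorem}\label{th3}
Let $L$ be an analytic Jordan curve. If $k\to\infty$ and $k/n\to0$, then
$$
\log\frac{M_{n,k}(L)}{(\capa L)^n}=\Big(\frac12+o(1)\Big)\frac{k^2}{n}.
$$
This rate is attained by a zero of multiplicity $k$ at any point of $L$.
\end{theorem}

The main difficulty in Theorem \ref{th1} is that a complex Chebyshev polynomial has
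no fixed number of extreme points. For a worst $P$, we use the dual
(Christoffel function) problem to construct a rational function which has equal
maxima between its zeros on $\T$, and one pole for each extreme point beyond
$n-k+1$. As a function of the poles, the common maximum obeys a strong maximum
principle. Hence the poles can be removed without changing it, and what remains is
a comparison of capacities of stars. For the latter we use polarization and the
separating transformation, for which see Dubinin \cite{dub}. Equal maxima of this
kind, without poles, are studied in \cite{fnr}.

Section 2 collects the required facts on rational functions and capacities. The
three theorems are proved in Section 3.

Below, $c,c_1,\ldots$ are positive constants, absolute unless stated otherwise. For a
rational function $h$ we put $h^\#(z):=\overline{h(1/\bar z)}$, so that
$h^\#=\bar h$ on $\T$. Functions on $\T$ are also regarded as functions of $\theta$,
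where $z=e^{i\theta}$, and a subscript $\theta$ denotes the derivative in this
variable. By $H_0$ we denote the functions holomorphic in $\D$ and vanishing at $0$.
A function is {\it divisible} by a polynomial if the quotient is holomorphic in
$\D$. Finally, $\langle h\rangle_\rho$ is the mean value of $h$ over the circle
$|z|=\rho$.

\section{Auxiliary Results and Constructions}

Fix $1\le k\le n$ and put $m:=n-k$. A {\it type} consists of an integer $d\ge0$ and
positive integers $\nu_1,\ldots,\nu_r$ such that
$$
r=m+d+1,\qquad N:=\nu_1+\cdots+\nu_r=r+k=n+d+1 .
$$
Let $\cB_d$ be the set of polynomials $\beta$ of degree at most $d$ with
$\beta(0)=1$ and without zeros in $\overline\D$. It is an open subset of a copy of
$\mathbb C^d$. It is connected, since $\beta(tz)$, $0\le t\le1$, joins $\beta$ to $1$.
The polynomial $\beta^*:=z^d\beta^\#$ is monic of degree $d$, with all zeros in $\D$.
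Put
$$
u:=z\beta'/\beta,\qquad \omega:=N-u-u^\#=N-d-u+z(\beta^*)'/\beta^* .
$$
On $\T$ we have $\Re u\le d/2$, and so $\omega>0$.

For $\beta\in\cB_d$ and $y=(y_1,\ldots,y_r)$ with
$y_1<\cdots<y_r<y_{r+1}:=y_1+2\pi$, let $Y_j:=e^{iy_j}$ and
$$
P_y:=\prod_{j=1}^r(z-Y_j)^{\nu_j-1}\in Z_k,\qquad
S:=\frac{\prod_{j=1}^r|z-Y_j|^{\nu_j}}{|\beta|},\qquad f:=\log S\quad\text{on }\T .
$$
By {\it arcs} we mean the intervals $(y_j,y_{j+1})$.

Choose a point $x_l\in(y_l,y_{l+1})$ in each arc, and put $X_l:=e^{ix_l}$,
$A:=\prod(z-X_l)$, $B:=\prod(z-Y_j)$. On $\T$, the function $B/A$ is a unimodular
constant times $\prod\sin\frac{\theta-y_j}2\big/\prod\sin\frac{\theta-x_l}2$.
By interlacing, all residues of this quotient have the same sign. Also
$|B(0)/A(0)|=1$. Hence, for a suitable unimodular $\kappa$, the function
$F:=\kappa A/B$ satisfies
\begin{equation}\label{2.1}
\frac1{F(z)}=\sum_{l=1}^r\sigma_l\frac{X_l+z}{X_l-z}-i\sin\alpha,\qquad
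\sigma_l>0,\quad \sum_{l=1}^r\sigma_l=\cos\alpha,\quad |\alpha|<\frac\pi2 .
\end{equation}
Therefore
$$
\Theta:=\frac{F-1}{F+1}=\frac{\kappa A-B}{\kappa A+B}
$$
is a Blaschke product of degree $r$, equal to $-1$ at the $X_l$ and to $1$ at the
$Y_j$. Write $\Theta=e^{i\varphi}$ on $\T$. Then $F=i\cot(\varphi/2)$, and
(\ref{2.1}) becomes
$-\tan(\varphi/2)=\sum\sigma_l\cot\frac{\theta-x_l}2-\sin\alpha$. Consequently,
\begin{equation}\label{2.2}
\sigma_l=\frac1{\varphi_\theta(x_l)},\qquad
\sum_l\sigma_l\cot\frac{y_j-x_l}2=\sin\alpha,\qquad
\sum_l\frac{\sigma_l}{\sin^2\frac{y_j-x_l}2}=\varphi_\theta(y_j).
\end{equation}
With $G(z):=\sum\sigma_l/(X_l-z)$ we also have
\begin{equation}\label{2.3}
\frac1F=e^{-i\alpha}+2zG,\qquad \sum_l\sigma_lh(X_l)=\langle zGh\rangle_\rho .
\end{equation}
The second identity is Cauchy's formula. It holds if $\rho<1$ and $h$ is
holomorphic in $|z|\ge\rho$ with $h(\infty)=0$.

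Suppose that $f_\theta(x_l)=0$ for all $l$. Then
$$
W:=2f_\theta\tan(\varphi/2)
$$
is a rational function which is real and has no poles on $\T$, and
$WF=2if_\theta=\sum\nu_j\frac{Y_j+z}{Y_j-z}+u-u^\#$. It follows that
\begin{equation}\label{2.4}
\beta^*W\ \text{is holomorphic in }\D,\qquad WF-\omega\in H_0 .
\end{equation}

\begin{lemma}\label{lem1}
(i) For any $\beta$, $y$ and $x_l$ as above, $\min_lS(X_l)\le2M_n(P_y)$.

(ii) Suppose that $S(X_l)\ge2M_n(P_y)$ for all $l$, where $x_l$ is a maximum point
of $S$ on the $l$-th arc. Then $S(X_l)=2M_n(P_y)$ for all $l$, the product $\Theta$
is divisible by $z\beta^*$, and
\begin{equation}\label{2.5}
f_\theta=\frac\omega2\cot\frac\varphi2 .
\end{equation}
In particular, $F(0)=1$ and $f_{\theta\theta}(x_l)<0$.
\end{lemma}

\begin{proof}
Let $T=P_yq$ be extremal for $M_n(P_y)$. Put $q^*:=z^mq^\#$ and $g:=\beta q^*$.
Then $\deg g\le r-1$ and $g(0)=1$. By Lagrange's formula,
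$$
\frac{A(0)g(z)}{A(z)}=\sum_l\tau_l\frac{X_l}{X_l-z},\qquad
\sum_l\tau_l=1,\qquad |\tau_l|=\frac{|g(X_l)|}{|A'(X_l)|}.
$$
On $\T$ we have $|g|=|T||B|/S$, while (\ref{2.1}) gives
$|B(X_l)/A'(X_l)|=2\sigma_l$. Thus
\begin{equation}\label{2.6}
1\le\sum_l|\tau_l|=\sum_l\sigma_l\frac{2|T(X_l)|}{S(X_l)}
\le\frac{2\|T\|\cos\alpha}{\min_lS(X_l)},
\end{equation}
which proves (i).

Under the hypothesis of (ii), equality holds throughout (\ref{2.6}). Hence
$\alpha=0$, $S(X_l)=2\|T\|$, and $\tau_l=\sigma_l$. The last relation means that
$A(0)g/A=(1+1/F)/2$, so that $\kappa A+B$ is a constant multiple of $\beta q^*$.
As $\Theta$ is a Blaschke product of degree $r$, it is a constant multiple of
$z\beta^*q/(\beta q^*)$. Therefore $F-1=2\Theta/(1-\Theta)$ is divisible by
$z\beta^*$, and (\ref{2.4}) gives
$$
W-\omega=(WF-\omega)-W(F-1)\in H_0 .
$$
Since $W-\omega$ is also real and regular on $\T$, it vanishes. This is (\ref{2.5}).
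\end{proof}

The next lemma is the source of the maximum principle. Let $\mathcal V$ be the
$2d$-dimensional real vector space of polynomials $p$ with $\deg p\le d$ and $p(0)=0$.

\begin{lemma}\label{lem2}
Let $d\ge1$. There is a basis $p_1(\beta),\ldots,p_{2d}(\beta)$ of $\mathcal V$,
continuous in $\beta\in\cB_d$, with the following property. Let $\Theta$ be any
Blaschke product of degree $r$ divisible by $z\beta^*$, let $X_l$ and $Y_j$ be the
points where it equals $-1$ and $1$, and let $\sigma_l=1/|\Theta'(X_l)|$. Then the
quadratic form
$$
Q_{\beta,\Theta}(p):=\sum_l\frac{(\Im\ell)^2}{\omega}(X_l)
-\sum_j\frac{(\Im\ell)^2}{\omega}(Y_j)+\Re\sum_l\sigma_l\ell(X_l)^2,
\qquad \ell:=\frac p\beta,
$$
satisfies $\sum_{s=1}^{2d}Q_{\beta,\Theta}(p_s(\beta))=0$.
\end{lemma}

\begin{proof}
The polynomial $\Omega:=\beta\beta^*\omega$ equals $z^d|\beta|^2\omega$ on $\T$, so
it has exactly $d$ zeros in $\D$. Let $\Omega_0$ be the monic polynomial with these
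zeros. It depends continuously on $\beta$. Put
$$
R_p:=\tfrac i2(\ell-\ell^\#),\qquad U_p:=\beta\beta^*R_p .
$$
Then $R_p=-\Im\ell$ on $\T$, and $U_p$ is a polynomial.

Consider the real-linear map which sends $p\in\mathcal V$ to the remainder of $U_p$
modulo $\Omega_0$. If this remainder is zero, then $R_p/\omega=U_p/\Omega$ is
holomorphic in $\overline\D$ and real on $\T$, hence constant. The constant is zero
because $R_p$ has mean zero on $\T$, and so $p=0$. Thus the map is an isomorphism
onto the polynomials of degree less than $d$. Let $p_1,\ldots,p_{2d}$ be the
preimages of $1,i,z,iz,\ldots,z^{d-1},iz^{d-1}$.

Choose $\rho<1$ so that the zeros of $\beta^*\Omega_0$ lie in $|z|<\rho$. Let
$F=(1+\Theta)/(1-\Theta)$ and $h:=R_p^2/\omega$. Note that (\ref{2.1})--(\ref{2.3})
hold with $\alpha=0$. Apply the residue theorem to $hF'/F$ in
$\rho<|z|<1/\rho$. Since $h\,zF'/F$ is purely imaginary on $\T$, we obtain
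\begin{equation}\label{2.7}
\sum_lh(X_l)-\sum_jh(Y_j)=-2\Re\Big\langle h\frac{zF'}F\Big\rangle_\rho
=-4\Re\Big\langle\frac{R_p^2\Theta}{1-\Theta^2}\Big\rangle_\rho
-4\Re\Big\langle\frac{h\chi}{1-\Theta^2}\Big\rangle_\rho ,
\end{equation}
where $\chi:=z\Theta'-\omega\Theta$. Writing $\Theta=z\beta^*\Theta_1$, we find
$$
\chi=(1-N+d+u)\Theta+z^2\beta^*\Theta_1' ,
$$
so $\chi$ is divisible by $z\beta^*$.

The functions $\ell$, $\Theta$ and $\ell^\#\Theta$ belong to $H_0$. Hence the first
term on the right of (\ref{2.7}) equals $\Re\langle(\ell^\#)^2\Theta\rangle_\rho$.
On the other hand, $zG=-\Theta/(1+\Theta)$, and (\ref{2.3}) gives
$$
\Re\sum_l\sigma_l\ell(X_l)^2=\Re\langle zG(\ell^\#)^2\rangle_\rho
=-\Re\langle(\ell^\#)^2\Theta\rangle_\rho .
$$
These two contributions cancel. As $h=U_p^2/(\beta\beta^*\Omega)$, what is left is
$$
Q_{\beta,\Theta}(p)=\Re\frac1{2\pi i}\int_{|z|=\rho}
\frac{U_p^2\,\Gamma}{\Omega_0}\,dz ,
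$$
where $\Gamma$ is holomorphic in $\D$ and independent of $p$. The integral depends
only on the remainder of $U_p$ modulo $\Omega_0$, and changes sign when this
remainder is multiplied by $i$. The lemma follows.
\end{proof}

We turn to stars. For a continuum $E$, let $\gamma(E):=-\log\capa E$, and let
$g_E=\log|z|+\gamma(E)+o(1)$ be its Green function with pole at infinity, extended
by zero. Denote by $\cD_R$ and $\cD$ the Dirichlet integrals over $|z|<R$ and over
the plane. Suppose that a continuous function $v$ vanishes on $E$, and that
$v=\log|z|+a+o(1)$ and $\cD_R(v)=2\pi(\log R+a)+o(1)$ at infinity. Then Green's
formula gives
\begin{equation}\label{2.8}
\cD(v-g_E)=2\pi(\gamma(E)-a).
\end{equation}
For $J\subset\mathbb Z/N\mathbb Z$ put $E_J:=\bigcup_{j\in J}[0,e^{2\pi ij/N}]$.

\begin{lemma}\label{lem3}
Among all $J$ with $r$ elements, $1\le r<N$, the capacity of $E_J$ is least exactly
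when $J$ consists of consecutive residues.
\end{lemma}

\begin{proof}
All sets of $r$ consecutive residues give the same capacity. For any other $J$
there are integers $a<a+1<b<b+1<a+N$ with $a,b\in J$ and $a+1,b+1\notin J$. Let $s$
be the reflection of the plane which acts on the rays by $j\mapsto a+b+1-j$. The
rays $a$ and $a+1$ lie on the same side $H$ of its axis.

Put $g:=g_{E_J}$, and let $v:=\min(g,g\circ s)$ in $H$ and $v:=\max(g,g\circ s)$
elsewhere. Then $v$ vanishes on a star $E_{J'}$ with $r$ rays, the polarization of
$E_J$, and $\cD_R(v)=\cD_R(g)$. By (\ref{2.8}), $\gamma(E_{J'})\ge\gamma(E_J)$, with
equality only if $v=g_{E_{J'}}$. In that case $g_{E_{J'}}$ coincides with $g$ or
with $g\circ s$ on an open set, hence everywhere, and so $J'=J$ or $J'=s(J)$. But
$J'$ contains both $a$ and $a+1$, whereas $a+1\notin J$ and $a\notin s(J)$. Thus $J$
is not a minimizer.
\end{proof}

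Stars enter through the classical representation of starlike functions (see
\cite[Section 2.2]{pom}). The function
\begin{equation}\label{2.9}
z\prod_{j=1}^r(1-Y_j/z)^{2\nu_j/N}
\end{equation}
maps $|z|>1$ conformally onto the complement of a star of capacity $1$ with $r$ rays
and consecutive angles $2\pi\nu_j/N$. Conversely, up to a rotation, every such star
arises in this way. The lengths of the rays are the maxima of $S^{2/N}$ on the arcs,
where $S$ is formed with $\beta=1$.

The following lemma is essentially contained in \cite{lsv}, where the extremal
polynomial is also obtained as a derivative.

\begin{lemma}\label{lem4}
The identity in (\ref{1.3}) holds, and $M_n((z-1)^k)$ is strictly decreasing in $n$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the right-hand side of (\ref{1.3}). Apply (\ref{2.9}) to a multiple
of $E_{n,k}$, with $d=0$ and $N=n+1$. After a rotation we obtain a monic polynomial
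$p$ of degree $N$ with a zero of order $k+1$ at $1$ and $m$ simple zeros on $\T$,
such that $|p|$ has the maximum $2\Lambda$ on each of the $m+1$ arcs. By
Lemma \ref{lem1}(i), $\Lambda\le M_n((z-1)^k)$.

Write $p(e^{i\theta})=\lambda e^{iN\theta/2}t(\theta)$ with $|\lambda|=1$ and $t$
real. The Bernstein--Szeg\H o inequality \cite[Theorem 5.1.3]{be}, applied to
$t(2\theta)$, states that $t_\theta^2+N^2t^2/4\le N^2\Lambda^2$. Unless $t$ is a
pure cosine, equality holds only where $|t|=2\Lambda$. The exception is excluded by
the multiple zero. The left-hand side is $|p'|^2$. Hence the monic polynomial
$T:=p'/N$, which is divisible by $(z-1)^k$, has norm $\Lambda$. This proves the
identity.

Since $\log|t|$ is strictly concave on each arc, $|T|$ attains its maximum at only
$m+1$ points. There is a polynomial $g$ of degree at most $m$ such that
$(z-1)^kg=zT$ at these points. For small $\ve>0$, the polynomial
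$zT-\ve(z-1)^kg$ is monic of degree $n+1$ and has norm less than $\Lambda$.
\end{proof}

\begin{lemma}\label{lem5}
Let $N=n+1$ and $\delta=(k+1)/N$. Then
\begin{align}
\gamma(E_{n,k})&\le\frac{N+k(k+1)}{N^2}\log4,\label{2.10}\\
\gamma(E_{n,k})&\le2I(\delta)+\frac{\log4+c\delta}N .\label{2.11}
\end{align}
\end{lemma}

\begin{proof}
Put $E:=E_{n,k}$. The full rays through $E$ cut the plane into $m$ sectors of angle
$2\pi/N$ and one sector of angle $2\pi\delta$. Rotate a sector $\Sigma$ of angle
$2\pi a$ to $0<\arg z<2\pi a$, and put
$$
g_\Sigma:=2a\log|\zeta+\sqrt{\zeta^2-1}|,\qquad \zeta=z^{1/(2a)} .
$$
This function vanishes on the two unit segments, has zero normal derivative on the
rest of $\partial\Sigma$, and equals $\log|z|+a\log4+o(1)$ at infinity. Write
$\cD_\Sigma$ for the Dirichlet integral over $\Sigma$. By Green's formula,
$$
0\le\sum_\Sigma\cD_\Sigma(g_E-g_\Sigma)
=2\pi\Big(\sum_\Sigma a^2\log4-\gamma(E)\Big),
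$$
which is (\ref{2.10}).

If $\delta=1$, then $E$ is a unit segment and (\ref{2.11}) is clear. Let $\delta<1$,
and let $K\supset E$ be the closed unit disk with the open sector of angle
$2\pi\delta$ removed. Up to a similarity, the exterior conformal map $\Psi(z)\sim z$
of $K$ is given by the Schwarz--Christoffel formula
$$
\frac{z\Psi'(z)}{\Psi(z)}=\Big(1+\frac{4\delta^2z}{(z-1)^2}\Big)^{1/2}.
$$
Integrating along $z=-e^{2s}$, we get
$\gamma(K)=2\int_0^\infty\big(1-\sqrt{1-\delta^2/\cosh^2s}\,\big)ds$. The derivative
of this expression in $\delta$ is $2\artanh\delta$, so $\gamma(K)=2I(\delta)$.

The circular part of $\partial K$ corresponds to $|\sin(\theta/2)|\ge\delta$. If
$\vartheta$ is the polar angle on it, then the equilibrium measure of $K$ there is
$\varrho\,d\vartheta/2\pi$, where
$\varrho=d\theta/d\vartheta=(1-\delta^2/\sin^2(\theta/2))^{-1/2}\ge1$. The
substitution $\cos(\theta/2)$ gives $\int\varrho\,d\theta=2\pi$. Hence
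\begin{equation}\label{2.12}
\int\varrho(\varrho-1)\,d\vartheta=\int(\varrho-1)\,d\theta
=4\arcsin\delta\le2\pi\delta .
\end{equation}
Let $w:=g_E-g_K$ and $\Delta:=\gamma(E)-\gamma(K)$. The function $w$ is harmonic
outside $K$, vanishes on $E$, and has $w(\infty)=\Delta$. Together with (\ref{2.8})
this gives $2\pi\Delta=\int w\varrho\,d\vartheta=\cD(w)$. Therefore
\begin{equation}\label{2.13}
2\pi\Delta\le\sum_\Sigma\Big(2\int_{\T\cap\Sigma}w\varrho\,d\vartheta
-\cD_\Sigma(w)\Big),
\end{equation}
where the sum is over the $m$ small sectors.

In such a sector put $w_0:=g_\Sigma-\log^+|z|$ and $e:=w-w_0$. Below, integrals are
over $\T\cap\Sigma$. By Green's formula, the Dirichlet inner product of $w$ and
$w_0$ in $\Sigma$ is $\int w\,d\vartheta$, and
$\cD_\Sigma(w_0)=\int w_0\,d\vartheta=2\pi N^{-2}\log4$. So the corresponding term of
(\ref{2.13}) equals
$$
2\pi N^{-2}\log4+2\int w_0(\varrho-1)\,d\vartheta
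+2\int e(\varrho-1)\,d\vartheta-\cD_\Sigma(e).
$$
We have $w_0\le c_1/N$ on $\T\cap\Sigma$. Since $e$ vanishes on the two unit
segments, expansion in a sine series gives
$\int e^2d\vartheta\le(2/N)\cD_\Sigma(e)$. Thus the term is at most
$2\pi N^{-2}\log4+(c_2/N)\int\varrho(\varrho-1)\,d\vartheta$. Summing and using
(\ref{2.12}), we obtain (\ref{2.11}).
\end{proof}

\section{Proof of Theorems}

Put $M:=M_{n,k}$. Call a pair $(\beta,y)$ of a given type {\it extremal} if
$S\ge2M$ somewhere on each arc. Since $M_n(P_y)\le M$, Lemma \ref{lem1}(ii) applies
to every extremal pair. In particular, the maximum of $S$ on each arc is then
exactly $2M$.

\begin{lemma}\label{lem6}
If $P\in Z_k$ and $M_n(P)=M$, then $P=P_y$ for an extremal pair $(\beta,y)$ of some
type.
\end{lemma}

\begin{proof}
Let $T=Pq$ be extremal for $M_n(P)$. By the characterization of best uniform
approximation \cite{rs}, there is a probability measure $\sigma$, carried by finitely
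many points $X_1,\ldots,X_r$ where $|T|=M$, such that $\int Pg\overline T\,d\sigma=0$
whenever $\deg g<m$. Equivalently,
\begin{equation}\label{3.1}
\int\frac gq\,d\sigma=0,\qquad \deg g<m .
\end{equation}
It follows that $M^2=\lambda(P)$, where
$$
\lambda(\widetilde P):=\min\Big\{\int|\widetilde P\tilde q|^2d\sigma:\
\tilde q\text{ monic},\ \deg\tilde q=m\Big\}.
$$
As $M>0$, this forces $r\ge m+1$. Put $d:=r-m-1$.

For all $\widetilde P\in Z_k$ we have
$\lambda(\widetilde P)\le M_n(\widetilde P)^2\le M^2$. Thus $P$ maximizes $\lambda$
on $Z_k$. Near $P$ the function $\lambda$ is smooth, being a quotient of
nonvanishing Gram determinants, and its first variation may be computed with $q$
fixed. Rotate one zero $e^{it}$ of $P$, keeping its multiplicity. Since $|T|$ is
constant on the support of $\sigma$, we obtain
\begin{equation}\label{3.2}
\int\cot\frac{\theta-t}2\,d\sigma=0 .
\end{equation}

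Define $F$ by $1/F(z):=\int\frac{X+z}{X-z}\,d\sigma(X)$. Then
$\Theta:=(F-1)/(F+1)$ is a Blaschke product of degree $r$, equal to $-1$ exactly at
the $X_l$. If $a$ is a zero of $q$, then (\ref{3.1}) shows that
$\int(X-z)^{-1}d\sigma(X)$ vanishes at $a$ to at least the same order. Moreover
$a\in\D$, since otherwise $\Re(a/(a-X_l))>0$ for all $l$. Hence $\Theta$ is
divisible by $zq$, that is,
$$
\Theta=\eta\,\frac{z\,q\,\beta^*}{q^*\beta},\qquad |\eta|=1,\quad \beta\in\cB_d .
$$
Let $Y_1,\ldots,Y_r$ be the points where $\Theta=1$. They interlace with the $X_l$,
and by (\ref{3.2}) they include all zeros of $P$. Let $\nu_j-1$ be the multiplicity
of $Y_j$ as a zero of $P$. This defines a type, and $P=P_y$.

The polynomial $q^*\beta-\eta zq\beta^*$ has the zeros $Y_j$ and constant term $1$.
So $|1-\Theta|=|B|/|q\beta|$ on $\T$, and $S=|T|\,|1-\Theta|$. In particular,
$S(X_l)=2M$ for every $l$.
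\end{proof}

\begin{lemma}\label{lem7}
If a type admits an extremal pair, then it admits one with $\beta=1$.
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. Let $\mathcal E\subset\cB_d$ be the set of those $\beta$
which occur in extremal pairs of the given type. It is closed in $\cB_d$. Indeed,
along a sequence converging in $\cB_d$ no arc can shrink to a point, because the
maximum of $S$ on such an arc would tend to zero. Since $\cB_d$ is connected, it
suffices to prove that $\mathcal E$ is open. Fix an extremal pair $(\beta_0,y^0)$.

{\it Step 1: the common critical value.} We claim that for $\beta$ near $\beta_0$
the system
\begin{equation}\label{3.8a}
f_\theta(x_l)=0,\qquad f(x_l)=C\quad(l=1,\ldots,r),\qquad
\sum_j\nu_jy_j=\sum_j\nu_jy_j^0
\end{equation}
determines $x$, $y$ and $C$ as real analytic functions of $\beta$. By
Lemma \ref{lem1}(ii), $f_{\theta\theta}(x_l)<0$ at the base point, so the first group
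of equations determines $x$. A solution $(\dot y,\dot C)$ of the linearization of the
remaining equations, with $\beta=\beta_0$ fixed, gives a rational function
$$
h=-\frac12\sum_j\nu_j\dot y_j\cot\frac{\theta-y_j}2-\dot C
$$
which vanishes at all $X_l$. Then $h/F$ has no poles and is constant. This constant
is purely imaginary on $\T$. At $z=0$ it equals $-\dot C$, because
$\sum\nu_j\dot y_j=0$ and $F(0)=1$. So $h=0$, $\dot C=0$ and $\dot y=0$. The claim
now follows from the implicit function theorem.

By Lemma \ref{lem1}(i),
\begin{equation}\label{3.3}
C(\beta)\le\log2M=C(\beta_0).
\end{equation}
It remains to show that $C$ is constant near $\beta_0$. Put
$\ve:=|\nabla C(\beta)|$, and note that $\ve\to0$ as $\beta\to\beta_0$. All
$O$-estimates below are uniform for $\beta$ near $\beta_0$ and $p$ in a bounded
subset of $\mathcal V$. Fix $\rho<1$ such that the zeros of $\beta^*$ stay in a
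compact subset of $|z|<\rho$.

{\it Step 2: the first two derivatives.} Let dots denote derivatives along the line
$\beta+tp$ at $t=0$, with $\theta$ fixed, and let $\ell=p/\beta$. Then
\begin{align*}
\dot f&=-\frac12\sum_j\nu_j\dot y_j\cot\frac{\theta-y_j}2-\Re\ell,\\
\ddot f&=-\frac12\sum_j\nu_j\ddot y_j\cot\frac{\theta-y_j}2
-\frac14\sum_j\frac{\nu_j\dot y_j^2}{\sin^2\frac{\theta-y_j}2}+\Re\ell^2 .
\end{align*}
At each $x_l$ we have $\dot C=\dot f$ and
$\ddot C=\ddot f-\dot f_\theta^{\,2}/f_{\theta\theta}$. Multiply these relations by
$\sigma_l$ and sum over $l$. Using (\ref{2.2}) and
$\sum\nu_j\dot y_j=\sum\nu_j\ddot y_j=0$, we get
\begin{align}
\dot C\cos\alpha&=-\Re\sum_l\sigma_l\ell(X_l),\label{3.4}\\
\ddot C\cos\alpha&=-\sum_l\sigma_l\frac{\dot f_\theta^{\,2}}{f_{\theta\theta}}(x_l)
-\frac14\sum_j\nu_j\dot y_j^2\varphi_\theta(y_j)+\Re\sum_l\sigma_l\ell(X_l)^2 .\notag
\end{align}
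Like $W$, the rational function $R:=(\dot f-\dot C)\tan(\varphi/2)$ is real and has
no poles on $\T$. From $f_\theta=\frac12W\cot\frac\varphi2$ and
$\dot f-\dot C=R\cot\frac\varphi2$ we read off
$$
f_{\theta\theta}=-\frac{W\varphi_\theta}4,\quad
\dot f_\theta=-\frac{R\varphi_\theta}2\quad\text{at }x_l;\qquad
\nu_j=\frac W{\varphi_\theta},\quad \dot y_j=-\frac{2R}W\quad\text{at }y_j .
$$
Consequently,
\begin{equation}\label{3.5}
\ddot C\cos\alpha=\sum_l\frac{R^2}W(X_l)-\sum_j\frac{R^2}W(Y_j)
+\Re\sum_l\sigma_l\ell(X_l)^2 .
\end{equation}
Furthermore, $RF=i(\dot f-\dot C)$. With $R_p=\frac i2(\ell-\ell^\#)$ as in
Lemma \ref{lem2}, this yields the counterpart of (\ref{2.4}):
\begin{equation}\label{3.6}
\beta^*R\ \text{is holomorphic in }\D,\qquad RF-R_p+i\dot C\in H_0 .
\end{equation}

{\it Step 3: $\Theta$ is divisible by $z\beta^*$ up to $O(\ve)$.} Applying
(\ref{3.4}) to $p$ and $ip$, we find $\sum\sigma_l\ell(X_l)=O(\ve)$. By (\ref{2.2}),
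the identity $\sum\sigma_lf_\theta(x_l)=0$ reads
$$
\frac N2\sin\alpha=-\Re\sum_l\sigma_l\,iu(X_l).
$$
Since $iu=iz\beta'/\beta$ and $iz\beta'\in\mathcal V$, this gives $\alpha=O(\ve)$.

As $p$ runs over $\mathcal V$, the polynomial $g:=\beta^*\ell^\#$ runs over all
polynomials of degree less than $d$. So (\ref{2.3}) gives
$\langle zGg/\beta^*\rangle_\rho=O(\ve)$ for bounded $g$ of degree less than $d$.
The polynomial of degree less than $d$ which interpolates $G$ at the zeros of
$\beta^*$ is
$$
\frac1{2\pi i}\int_{|w|=\rho}\frac{G(w)}{\beta^*(w)}\,
\frac{\beta^*(w)-\beta^*(z)}{w-z}\,dw .
$$
Hence its coefficients are $O(\ve)$. By (\ref{2.3}), the polynomial
$\Pi:=\kappa A-B$ equals $\kappa A(1-e^{-i\alpha}-2zG)$. It follows that the
remainder of $\Pi$ modulo $z\beta^*$ is $O(\ve)$.

The polynomial $\Pi$ has its $r$ zeros in $\D$, and $\Theta=\eta\Pi/(z^r\Pi^\#)$ with
$|\eta|=1$. Subtract the remainder from $\Pi$ in this formula. We obtain a Blaschke
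product $\widetilde\Theta$ of degree $r$ which is divisible by $z\beta^*$ and differs
from $\Theta$ by $O(\ve)$ in a fixed neighborhood of $\overline\D$. The points $X_l$,
$Y_j$ and the weights $\sigma_l$ of the two products also differ by $O(\ve)$.

{\it Step 4: the maximum principle.} Let
$\widetilde F:=(1+\widetilde\Theta)/(1-\widetilde\Theta)$, and write
$$
W-\omega=(WF-\omega)-W(\widetilde F-1)-W(F-\widetilde F).
$$
By (\ref{2.4}), the first two terms belong to $H_0$. The third is $O(\ve)$ on
$|z|=\rho$. Hence the Laurent coefficient of $z^{-s}$, $s\ge0$, of $W-\omega$ in the
annulus $\rho\le|z|\le1$ is $O(\ve\rho^s)$. Since $W-\omega$ is real on $\T$, we
conclude that $W=\omega+O(\ve)$ on $\T$. In the same way, (\ref{3.6}) and
$\dot C=O(\ve)$ give $R=R_p+O(\ve)$ on $\T$. Therefore (\ref{3.5}) becomes
$\ddot C=Q_{\beta,\widetilde\Theta}(p)+O(\ve)$, and Lemma \ref{lem2} yields
\begin{equation}\label{3.7}
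\sum_{s=1}^{2d}\frac{d^2}{dt^2}\,C\big(\beta+tp_s(\beta)\big)\Big|_{t=0}
=O\big(|\nabla C(\beta)|\big).
\end{equation}

Hopf's maximum principle now applies. In the present analytic situation the argument
is short. Suppose that $\log2M-C$ does not vanish identically near $\beta_0$, and let
$v$ be the first nonzero homogeneous term of its Taylor series, of degree $j$. By
(\ref{3.3}), $v\ge0$ and $j\ge2$. The right-hand side of (\ref{3.7}) is
$O(|\beta-\beta_0|^{j-1})$. Comparing terms of order $j-2$, we see that $v$ is
harmonic in the linear coordinates defined by the basis $p_s(\beta_0)$. A nonnegative
harmonic polynomial which vanishes at the origin is zero, a contradiction. Thus
$C=\log2M$ near $\beta_0$, and the solutions of (\ref{3.8a}) give extremal pairs. So
$\mathcal E$ is open.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
The identity in (\ref{1.3}) is Lemma \ref{lem4}. Let $P\in Z_k$ satisfy $M_n(P)=M$.
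Take the type $(d;\nu_1,\ldots,\nu_r)$ provided by Lemma \ref{lem6}. By
Lemma \ref{lem7}, it admits an extremal pair with $\beta=1$. For this pair, all rays
of the star associated with (\ref{2.9}) have length $(2M)^{2/N}$. So there is a set
$J\subset\mathbb Z/N\mathbb Z$ with $r$ elements and consecutive gaps
$\nu_1,\ldots,\nu_r$ such that $2M=(\capa E_J)^{-N/2}$. Since $N=n+d+1$ and $r=N-k$,
Lemmas \ref{lem3} and \ref{lem4} give
$$
M\le\tfrac12(\capa E_{n+d,k})^{-N/2}=M_{n+d}\big((z-1)^k\big)
\le M_n\big((z-1)^k\big)\le M .
$$
Equality holds throughout, which proves (\ref{1.3}). By Lemma \ref{lem3}, $J$
consists of consecutive residues, so only one $\nu_j$ exceeds $1$. Hence $P$ has a
single zero of multiplicity $k$. Conversely, every such $P$ gives equality, by
rotation. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}
Let $N=n+1$ and $\delta=(k+1)/N$. By Theorem \ref{th1},
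$\log M_{n,k}=\frac N2\gamma(E_{n,k})-\log2$. Thus (\ref{2.10}) gives the upper bound
in (\ref{1.4}), and (\ref{2.11}) gives
\begin{equation}\label{3.9}
\log M_{n,k}\le NI(\delta)+c\delta .
\end{equation}
For the weight $|1-z|^{2k}d\theta/2\pi$, the monic orthogonal polynomial of degree
$m$ has squared norm $m!\,(m+2k)!/((m+k)!)^2$ (see \cite[Example 8.2.5]{sim}). The
uniform norm dominates the $L^2$ norm, so
\begin{equation}\label{3.10}
\log M_{n,k}\ge\frac12\log\frac{(n-k)!\,(n+k)!}{(n!)^2}
=\sum_{j=1}^k\artanh\frac{2j-1}{2n+1}.
\end{equation}
As $\artanh t\ge t$, the last sum is at least $k^2/(2n+1)$, which completes
(\ref{1.4}). By monotonicity, it is also at least
$(n+\frac12)\,I\big((k-\frac12)/(n+\frac12)\big)$. The function $I(t)/t^2$ extends to
a positive continuous function on $[0,1]$. Hence, as $k\to\infty$, this lower bound
and the upper bound (\ref{3.9}) are both $(1+o(1))\,nI(k/n)$, uniformly in $n\ge k$.
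\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th3}.}
Here the constants depend on $L$. We may assume that $\capa L=1$. Let
$\Phi(z)\sim z$ map the exterior of $L$ conformally onto $|w|>1$. For some $\rho<1$,
its inverse $\Psi$ is univalent in a neighborhood of $|w|\ge\rho$. Let $L_\rho$ be
the image of $|w|=\rho$, and let $s$ be an integer with $0\le s\le n-k$.

Let $P=\prod_{j=1}^k(z-\zeta_j)$ with $\zeta_j\in L$. Choose a monic $T$ of degree
$n-s$ with the zeros $\Phi(\zeta_j)$ and $\|T\|\le M_{n-s,k}$. The function
$h:=\Phi^s\,T(\Phi)/P$ is holomorphic on and outside $L_\rho$, and its polynomial
part $q$ at infinity is monic of degree $n-k$. On $L_\rho$ we have
$|h|\le c_1^k\rho^s\|T\|$. Cauchy's formula then gives
$|P(h-q)|\le c_2^k\rho^s\|T\|$ on $L$. Therefore
\begin{equation}\label{3.11}
M_{n,k}(L)\le(1+c_2^k\rho^s)\,M_{n-s,k}.
\end{equation}

Conversely, let $p$ be monic of degree $n$ with a zero of multiplicity $k$ at
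$\zeta\in L$. Apply the same argument to $w^sp(\Psi(w))/(w-\Phi(\zeta))^k$, noting
that $|p|\le\max_L|p|$ on $L_\rho$. We obtain a monic polynomial of degree $n+s$ with
a zero of multiplicity $k$ at $\Phi(\zeta)$ and norm at most
$(1+c_3^k\rho^s)\max_L|p|$. By Theorem \ref{th1},
\begin{equation}\label{3.12}
M_{n+s,k}\le(1+c_3^k\rho^s)\max_L|p| .
\end{equation}
Take $s=\lceil c_4(k+\log n)\rceil$, with $c_4$ so large that
$\max(c_2,c_3)^k\rho^s\le n^{-2}$. Then $s=o(n)$, and the theorem follows from
(\ref{3.11}), (\ref{3.12}) and (\ref{1.5}). \hfill$\Box$

\end{document}
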